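\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,parskip,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\addtokomafont{sectioning}{\rmfamily}
\title{\Large Vertices of minimum degree in\\ uniformly $k$-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
\textbf{Abstract.} Göring, Hofmann, and Streicher proved that a uniformly $3$-connected graph on $n$ vertices has at least $(2n+2)/3$ vertices of minimum degree. We find the tight bound for every $k\ge3$: a uniformly $k$-connected graph on $n$ vertices has at least $((k-1)n+2(k-2))/(2k-3)$ vertices of degree $k$. Rounded up, this is the exact minimum for all $n\ge 2k^2-7k+8$. For $k\ge4$ we also describe the case of equality. Our proof rests on a characterization of uniformly $k$-connected graphs by an ordering of their vertices of degree larger than $k$. The same ordering yields the tight upper bound $(k+1)(n-1)/2$ on the number of edges.
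\end{abstract}

\section{Introduction}

This article determines how few vertices of minimum degree a uniformly connected graph can have. A graph on at least $k+1$ vertices is \emph{uniformly $k$-connected} if every two of its vertices are joined by $k$, but not by $k+1$, independent paths. For $k=1$ and $k=2$ these graphs are the trees and the cycles, so we assume $k\ge3$ throughout. We write $\nu(G)$ for the number of vertices of degree $k$ in $G$. Our main result, Theorem~\ref{thm:main}, states that a uniformly $k$-connected graph $G$ with $n$ vertices and $m$ edges satisfies
\[
\nu(G)\ge\frac{m-n}{k-2}+1\qquad\text{and}\qquad \nu(G)\ge\frac{(k-1)n+2(k-2)}{2k-3}.
\]
We show that the second bound, rounded up, is attained for every $n\ge 2k^2-7k+8$.

The class goes back to Beineke, Oellermann, and Pippert~\cite{BOP}. Göring, Hofmann, and Streicher~\cite{GHS} showed how to construct all uniformly $3$-connected graphs and deduced the tight bound $\nu(G)\ge(2n+2)/3$, which is the case $k=3$ of our second inequality. Göring and Hofmann~\cite{GH} examined the graphs attaining it. Xu~\cite{Xu} gave a construction that starts from $K_4$ alone, and Chen, Kou, Qin, Xu, and Yang~\cite{CKQXY} gave a construction for $k=4$.

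For $k\ge4$, the best lower bounds on $\nu(G)$ that we know of use only that $G$ is minimally $k$-connected. Such graphs have minimum degree $k$ by a theorem of Halin~\cite{Halin}. Mader~\cite{Mader79} proved $\nu(G)\ge((k-1)n+2k)/(2k-1)$. Schmidt~\cite{Schmidt}, sharpening a bound of Oxley~\cite{Oxley}, proved $\nu(G)\ge(m-n+k)/(k-1)$. Both bounds are tight for minimally $k$-connected graphs. Our results show that uniform connectivity lowers each of the two denominators. For $k=4$, for instance, $(3n+8)/7$ is replaced by $(3n+4)/5$.

The argument in~\cite{GHS} relies on the fact that uniformly $3$-connected graphs can be decomposed along cuts of three edges. The example given there for $k=4$ shows that edge cuts do not suffice in general. We therefore work with cuts made of both vertices and edges. We show that the vertices of degree larger than $k$ can be ordered so that each is separated from all later ones by a single such cut of order $k$. The technique of uncrossing cuts and comparing the sizes of their sides is classical; see Mader~\cite{Mader72}. Closest to our ordering is the work of Nutov~\cite{Nutov} on connectivity queries, which builds on Pettie and Yin~\cite{PY}. There, one minimal cut for each vertex of degree larger than $k$ serves to separate the nonadjacent pairs of such vertices that have local connectivity $k$. The main new step here is the count in Section~\ref{sec:degrees}.

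The ordering also bears on a problem of Bollobás and Erdős, who asked whether more than $(k+1)(n-1)/2$ edges force two vertices joined by $k+1$ independent paths. This is true for $k=3$~\cite{Bollobas} and for edge-disjoint paths~\cite{Mader73}, but false in general~\cite{Leonard,Mader73}. For $k=4$, Sørensen and Thomassen~\cite{ST} proved it for $3$-connected graphs. We obtain it for every $k$ in $k$-connected graphs.

\textbf{Outline.} Section~\ref{sec:basic} collects facts about mixed cuts. Section~\ref{sec:order} contains the ordering and the bound on the number of edges. In Section~\ref{sec:degrees} we prove the bounds on $\nu(G)$ and treat the case of equality. Section~\ref{sec:construction} constructs the graphs that show tightness.

We close this section with our notation, which otherwise follows Diestel~\cite{Diestel}. Graphs are finite and simple. In a $k$-connected graph $G$ with vertex set $V$, we call a vertex \emph{low} if it has degree $k$ and \emph{high} otherwise. The sets of low and high vertices are $L$ and $H$, and we put $n=|V|$ and $h=|H|$. By $d_L(v)$ we denote the number of low neighbors of $v$. For disjoint $X,Y\subseteq V$, we let $e(X)$ count the edges within $X$ and $e(X,Y)$ the edges between $X$ and $Y$. We abbreviate $X\setminus\{x\}$ by $X-x$, the set $\{1,\dots,h\}$ by $[h]$, and $\max\{t,0\}$ by $t^+$.

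\section{Basic properties}\label{sec:basic}

In this section $G$ is a $k$-connected graph.

\begin{definition}
Let $A,B\subseteq V$ be disjoint and nonempty. We call $(A,B)$ a \emph{mixed cut} and $V\setminus(A\cup B)$ its \emph{separator}. Its \emph{elements} are the vertices of the separator and the edges between $A$ and $B$. Their number
\[
\omega(A,B)=n-|A|-|B|+e(A,B)
\]
is the \emph{order} of $(A,B)$. A mixed cut of order $k$ is a \emph{tight cut}.
\end{definition}

By Menger's Theorem, the maximum number of independent $x$-$y$ paths is the least order of a mixed cut $(A,B)$ with $x\in A$ and $y\in B$. Hence every mixed cut of $G$ has order at least $k$. Note that $(B,A)$ is tight whenever $(A,B)$ is.

\begin{lemma}\label{lem:basic}
Let $(A,B)$ be a tight cut.
\begin{enumerate}
\item[(a)] Every vertex of the separator has a neighbor in $A$.
\item[(b)] If $A$ contains a high vertex, then $|A|\ge2$ and each vertex of $A$ has at most one neighbor in $B$.
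\end{enumerate}
\end{lemma}
\begin{proof}
A vertex violating (a) could be added to $B$, which would lower the order. For (b), observe that $\omega(\{x\},B)\ge\deg(x)$, so $|A|\ge2$. If $v\in A$ had two neighbors in $B$, the mixed cut $(A-v,B)$ would have order less than $k$.
\end{proof}

\begin{lemma}\label{lem:uncross}
Let $(A,B)$ and $(C,D)$ be tight cuts with $A\cap C\ne\emptyset$.
\begin{enumerate}
\item[(a)] If $B\cap D\ne\emptyset$, then $(A\cap C,B\cup D)$ and $(A\cup C,B\cap D)$ are tight.
\item[(b)] If $C$ contains a high vertex and $|A|\le|D|$, then $(A\cap C,B\cup D)$ is tight.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), both pairs are mixed cuts. Comparing the contribution of each vertex and each edge gives
\[
\omega(A\cap C,B\cup D)+\omega(A\cup C,B\cap D)\le\omega(A,B)+\omega(C,D)=2k,
\]
so both have order $k$. In (b) we may therefore assume $B\cap D=\emptyset$. Lemma~\ref{lem:basic}(b) gives $e(A\cap C,D)\le|A\cap C|$, and thus
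\begin{align*}
\omega(A\cap C,B\cup D)&\le n-|A\cap C|-|B|-|D|+e(A,B)+e(A\cap C,D)\\
&\le k+|A|-|D|\le k.\qedhere
\end{align*}
\end{proof}

\begin{definition}
A tight cut $(A,B)$ with $x\in A$ is \emph{close to $x$} if no other tight cut $(A',B')$ satisfies $x\in A'\subseteq A$ and $B'\supseteq B$.
\end{definition}

Any tight cut $(A,B)$ with $x\in A$ can be made close to $x$ by shrinking $A$ and enlarging $B$.

\begin{lemma}\label{lem:close}
Let $(A,B)$ be a tight cut that is close to $x$.
\begin{enumerate}
\item[(a)] No vertex of $A-x$ has a neighbor in $B$.
\item[(b)] Every vertex of the separator has at least two neighbors in $A$.
\item[(c)] If $(C,D)$ is tight, $x\in C$, and $B\cap D\neq\emptyset$, then $A\subseteq C$ and $D\subseteq B$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $v$ violates (a), then $(A-v,B)$ is tight. If $v$ violates (b), then $(A,B\cup\{v\})$ is tight. In (c), the cut $(A\cap C,B\cup D)$ is tight by Lemma~\ref{lem:uncross}(a), so it equals $(A,B)$.
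\end{proof}

\section{Ordering the vertices of large degree}\label{sec:order}

The following characterization is valid for every $k$. It takes the place of the construction that is used in~\cite{GHS} for $k=3$.

\begin{theorem}\label{thm:order}
A $k$-connected graph is uniformly $k$-connected if and only if its high vertices can be ordered as $x_1,\dots,x_h$ such that for every $i<h$ there is a tight cut $(A_i,B_i)$ with $x_i\in A_i$ and $x_{i+1},\dots,x_h\in B_i$.
\end{theorem}
\begin{proof}
Such an ordering separates any two high vertices by a tight cut, and a low vertex is the end of at most $k$ independent paths. So the condition is sufficient.

For necessity, it is enough to show that every $X\subseteq H$ with $|X|\ge2$ contains a vertex that a tight cut separates from the rest of $X$. Among all tight cuts $(A,B)$ with $A\cap X\ne\emptyset$, choose one with $|A|$ minimum and, subject to this, $|B|$ maximum. Let $x\in A\cap X$ and $y\in X-x$. By uniform connectivity there is a tight cut $(C,D)$ with $x\in C$ and $y\in D$. Since $(D,C)$ was a candidate in our choice, we have $|A|\le|D|$. By Lemma~\ref{lem:uncross}(b), the cut $(A\cap C,B\cup D)$ is tight, so it equals $(A,B)$. Hence $y\in B$.
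\end{proof}

\begin{corollary}\label{cor:edges}
A uniformly $k$-connected graph on $n$ vertices has at most $(k+1)(n-1)/2$ edges. This bound is attained whenever it is an integer and $n\ge k+1$.
\end{corollary}
\begin{proof}
For $h=0$ the bound follows from $n\ge k+1$, so let $h\ge1$. For $i<h$, consider the neighbors of $x_i$ that are later high vertices, or are low and adjacent to a later high vertex. Each gives a path of length one or two from $A_i$ to $B_i$, and these paths use distinct elements of $(A_i,B_i)$. So there are at most $k$ such neighbors. Summing over $i$ counts every edge within $H$ and, for each low vertex, all but at most one of its edges to $H$. Thus
\[
e(H)+e(H,L)-|L|\le k(h-1).
\]
By Lemma~\ref{lem:basic}(b), each $x_i$ has at most one later high neighbor, so $e(H)\le h-1$. The degree sum is therefore
\[
k|L|+e(H,L)+2e(H)\le(k+1)|L|+(k+1)(h-1)=(k+1)(n-1).
\]
If $(k+1)(n-1)$ is even, there is a $(k-1)$-regular, $(k-1)$-connected graph on $n-1$ vertices~\cite{Harary}. Adding a vertex adjacent to all others gives a $k$-connected graph with at most one high vertex and $(k+1)(n-1)/2$ edges.
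\end{proof}

For the rest of this section, let $G$ be uniformly $k$-connected with $h\ge2$. Fix an ordering and cuts as in Theorem~\ref{thm:order}, with each $(A_i,B_i)$ close to $x_i$.

The sets $A_i$ may overlap, so we merge them into \emph{clusters}. There are no clusters before~$1$. Suppose that $j<h$ and that the clusters before $j$ have been defined, each being a set $P_i$ with $i<j$. Put
\[
P_j=A_j\cup\bigcup_i P_i\qquad\text{and}\qquad Q_j=B_j\cap\bigcap_i Q_i,
\]
where $i$ runs over the indices of those clusters before $j$ that meet $A_j$. The clusters before $j+1$ are $P_j$ and the clusters before $j$ that do not meet $A_j$.

By induction, $(P_j,Q_j)$ is a tight cut with $x_j\in P_j$ and $x_{j+1},\dots,x_h\in Q_j$. Here Lemma~\ref{lem:uncross}(a) applies because $x_h$ lies in every $B_i$. The set $P_j$ is a union of sets $A_t$ with $t\le j$, and $Q_j$ is the intersection of the corresponding sets $B_t$. The clusters before $j$ partition $A_1\cup\dots\cup A_{j-1}$, and each $P_t$ with $t<j$ is contained in one of them.

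Finally, let $(A_h,B_h)$ be a tight cut close to $x_h$ with $A_h\subseteq Q_{h-1}$ and $B_h\supseteq P_{h-1}$. For $j\in[h]$, let $S_j$ be the separator of $(A_j,B_j)$. This separator may contain high vertices. The next lemma shows that it cannot contain a large cluster.

\begin{lemma}\label{lem:cluster}
Let $j\in[h]$, and let $P_i$ be a cluster before $j$ that does not meet $A_j$. Then $P_i\subseteq B_j$ or $P_i\subseteq S_j$. In the second case, the number $\alpha$ of vertices of $A_j$ with a neighbor in $P_i$ satisfies
\[
|P_i|+1\le\alpha\le k-|P_i|.
\]
In particular, $|P_i|\le(k-1)/2$ in that case.
\end{lemma}
\begin{proof}
If $P_i$ meets $B_j$, then Lemma~\ref{lem:close}(c), applied with $(C,D)=(Q_i,P_i)$, gives $P_i\subseteq B_j$. So assume $P_i\subseteq S_j$. Put $p=|P_i|$, and let $\beta$ be the number of vertices of $B_j$ with a neighbor in $P_i$. Since $(P_i,Q_i)$ is tight, we have $\alpha+\beta\le k$.

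By Lemma~\ref{lem:basic}, every vertex in the separator of $(P_i,Q_i)$ has a neighbor in $P_i$, and every vertex of $Q_i$ has at most one. Consequently,
\[
\omega(A_j\cap Q_i,B_j\cup P_i)\le k-p+\alpha\quad\text{and}\quad\omega(A_j\cup P_i,B_j\cap Q_i)\le k-p+\beta.
\]
The first pair is a mixed cut, as $x_j\in A_j\cap Q_i$. It is not tight, because $(A_j,B_j)$ is close to $x_j$. Hence $\alpha\ge p+1$.

The second pair is also a mixed cut. Indeed, $x_h\in B_j\cap Q_i$ if $j<h$. If $j=h$, then $P_{h-1}\subseteq B_h$ forces $i<h-1$, and so $x_{h-1}\in B_j\cap Q_i$. Hence $\beta\ge p$ and $\alpha\le k-p$.
\end{proof}

\section{Vertices of minimum degree}\label{sec:degrees}

For a subgraph $F$ of a uniformly $k$-connected graph $G$, we define
\[
\psi(F)=\sum_{v\in L\cap V(F)}(\deg_F(v)-2)-\sum_{x\in H\cap V(F)}(\deg_F(x)-2).
\]
Our goal is the inequality $\psi(G)\ge2(k-2)$. Edges between $L$ and $H$ cancel in $\psi$, so
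\begin{equation}\label{eq:psi}
\psi(G)=\sum_{v\in L}(d_L(v)-2)+2h-2e(H).
\end{equation}
We estimate the negative and the positive terms of this sum separately. In the next two lemmas we assume $h\ge2$ and keep the notation of Section~\ref{sec:order}.

\begin{lemma}\label{lem:negative}
We have $\displaystyle 2e(H)+\sum_{v\in L}(2-d_L(v))^+\le2(h-1)$.
\end{lemma}
\begin{proof}
Each index $i<h$ gets two tokens. We hand them on so that every edge within $H$ receives at least two, and every low vertex $v$ receives at least $2-d_L(v)$.

For $i<h$, let $\pi(i)$ be the largest $j\le h$ such that $P_i$ is a cluster before $j$. A \emph{link} of $i$ is either
\begin{itemize}
\item an edge from $x_{\pi(i)}$ to a high vertex of $P_i$, or
\item a low vertex whose neighbors are $x_{\pi(i)}$ and $k-1$ vertices of $P_i$.
\end{itemize}
We claim that $i$ has at most one link. Let $W$ be the set of links that are vertices. Then $W$ avoids $P_i$ by Lemma~\ref{lem:close}(a), and it avoids $Q_i$ by Lemma~\ref{lem:basic}(b). Each vertex of $W$ has exactly one neighbor in $Q_i$, so $(P_i\cup W,Q_i)$ is tight. By Lemma~\ref{lem:basic}(b), the vertex $x_{\pi(i)}$ has at most one neighbor in $P_i\cup W$, which proves the claim.

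By the same lemma, $x_i$ has at most one neighbor in $B_i$. The tokens of $i$ are now assigned as follows, and a token without a recipient is discarded.
\begin{enumerate}
\item If $x_i$ has a neighbor $v\in B_i$, the first token goes to $v$ if $v$ is low, and to the edge $x_iv$ if $v$ is high.
\item If $|P_i|\le k-2$, the second token goes where the first one goes. If $|P_i|\ge k-1$, it goes to the link of $i$.
\end{enumerate}
We will use the following consequence of Lemma~\ref{lem:cluster}.
\begin{itemize}
\item[($*$)] If $P_i$ is a cluster before $j$ with $|P_i|\ge k-1$ and $j\ne\pi(i)$, then $j<h$ and $P_i\subseteq B_j$.
\end{itemize}

Consider an edge $x_tx_j$ with $t<j$. It receives the first token of $t$. Let $P_i$ be the cluster before $j$ that contains $x_t$. If $|P_i|\le k-2$, then $|P_t|\le k-2$, and the edge receives the second token of $t$. Now let $|P_i|\ge k-1$. If $j=\pi(i)$, the edge is the link of $i$ and receives its second token. Otherwise $x_t\in B_j$ by ($*$), and the edge receives the first token of $j$.

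Next, consider a low vertex $v$ with $d_L(v)\le1$. It has at least two high neighbors. Let $x_j$ be the last of them, and let $c\ge1$ be the number of clusters before $j$ that contain a high neighbor of $v$.

Suppose that such a cluster contains no low neighbor of $v$, and let $x_t$ be the first neighbor of $v$ in it. The set $A_t$ lies in this cluster and contains no high vertex later than $x_t$. So $x_t$ is the only neighbor of $v$ in $A_t$. Moreover, $v$ is adjacent to $x_j\in B_t$. Parts (a) and (b) of Lemma~\ref{lem:close} give $v\in B_t$, so $v$ receives the first token of $t$.

In this way $v$ receives at least $c-d_L(v)$ first tokens of indices less than $j$. It has thereby received at least $2-d_L(v)$ tokens, unless $c=1$ and all neighbors of $v$ other than $x_j$ lie in a single cluster $P_i$ before $j$. In that case $|P_i|\ge k-1$, and one more token is enough. If $j=\pi(i)$, then $v$ is the link of $i$ and receives its second token. Otherwise $P_i\subseteq B_j$ by ($*$). Then $v$ has a neighbor in $B_j$, and $x_j$ is its only neighbor in $A_j$. Lemma~\ref{lem:close} again gives $v\in B_j$, so $v$ receives the first token of $j$.
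\end{proof}

For $U\subseteq V$ we put
\[
b(U)=\sum_{v\in U\cap L}(d_L(v)-2)^+.
\]
An index $j\in[h]$ is \emph{initial} if $A_j$ meets none of $A_1,\dots,A_{j-1}$. The sets $A_j$ with initial $j$ are pairwise disjoint, and by induction every $P_i$ contains one of them. If $j$ is initial, then $A_j-x_j$ is a nonempty set of low vertices, because earlier high vertices lie in clusters before $j$ and later ones lie in $B_j$. In particular, every cluster contains a low vertex.

\begin{lemma}\label{lem:positive}
There are at least two initial indices, and the first two satisfy $b(A_j)\ge k-3$. If $k\ge4$ and there is a third initial index $j$, then $b(A_j)>0$.
\end{lemma}
\begin{proof}
The index $1$ is initial. If none of $2,\dots,h-1$ is initial, then $P_{h-1}$ is the only cluster before $h$, and so $h$ is initial.

Let $j$ be initial and $v\in A_j-x_j$. By Lemmas~\ref{lem:close}(a) and~\ref{lem:cluster}, every high neighbor of $v$ other than $x_j$ lies in a cluster before $j$ that is contained in $S_j$. If there is no such cluster, then $d_L(v)\ge k-1$ and $b(A_j)\ge k-3$. This settles $j=1$.

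For the second initial index $j$, there is only one cluster $P$ before $j$, and we may assume $P\subseteq S_j$. Put $p=|P|\ge2$. Lemma~\ref{lem:cluster} gives $|A_j-x_j|\ge p$ and $k-p-2\ge p-1\ge1$. Since $P$ contains a low vertex, each $v\in A_j-x_j$ has at most $p$ high neighbors. Therefore
\[
b(A_j)\ge p(k-p-2)\ge p+(k-p-2)-1=k-3.
\]

Finally, let $k\ge4$, let $j$ be the third initial index, and suppose that $b(A_j)=0$. Then each $v\in A_j-x_j$ has at least $k-3\ge1$ high neighbors other than $x_j$. There are at most two clusters before $j$, and one that is contained in $S_j$ has at most $(k-3)/2$ high vertices. So there are two clusters $P,P'\subseteq S_j$, both of size $p=(k-1)/2\ge2$, and every vertex of $A_j-x_j$ has a neighbor in $P$.

By Lemma~\ref{lem:basic}(b), the vertex $x_j$ has at most one neighbor in each of $P$ and $P'$. It has at most $k-2p=1$ neighbor outside $A_j\cup P\cup P'$. Hence it has at least $k-1=2p$ neighbors in $A_j\cup P$. Counting $x_j$ itself if it has a neighbor in $P$, we find at least $2p$ vertices of $A_j$ with a neighbor in $P$. But Lemma~\ref{lem:cluster} allows at most $k-p=p+1$, a contradiction.
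\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge3$, and let $G$ be a uniformly $k$-connected graph with $n$ vertices and $m$ edges. Then $\psi(G)\ge2(k-2)$, and consequently
\[
\nu(G)\ge\frac{m-n}{k-2}+1\qquad\text{and}\qquad\nu(G)\ge\frac{(k-1)n+2(k-2)}{2k-3}.
\]
\end{theorem}
\begin{proof}
If $h=0$, then $\psi(G)=(k-2)n$. If $h=1$, then~\eqref{eq:psi} gives $\psi(G)\ge(n-1)(k-3)+2$. Both values are at least $2(k-2)$, and they are strictly larger for $k\ge4$. If $h\ge2$, then~\eqref{eq:psi} and Lemmas~\ref{lem:negative} and~\ref{lem:positive} give
\begin{equation}\label{eq:chain}
\psi(G)\ge b(V)+2\ge2(k-3)+2=2(k-2).
\end{equation}
The first bound on $\nu(G)$ now follows from
\[
2(m-n)=\sum_{v\in V}(\deg(v)-2)=2(k-2)\nu(G)-\psi(G).
\]
The second follows from $\psi(G)\le(k-2)\nu(G)-(k-1)(n-\nu(G))$, which holds because high vertices have degree at least $k+1$.
\end{proof}

For $k=3$ the extremal graphs are studied in~\cite{GH}, and they can branch like a tree. For larger $k$ they have a linear structure.

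\begin{theorem}\label{thm:equality}
Let $k\ge4$, and let $G$ be uniformly $k$-connected. Equality holds in the first bound on $\nu(G)$ in Theorem~\ref{thm:main} if and only if there are $k$ independent paths between two low vertices that together contain all vertices of $G$, all edges within $L$, and all edges within $H$. Equality holds in the second bound if and only if, in addition, all high vertices have degree $k+1$.
\end{theorem}
\begin{proof}
By the previous proof, it suffices to show that $\psi(G)=2(k-2)$ if and only if such paths exist. The union $\Theta$ of $k$ independent paths between two low vertices has $\psi(\Theta)=2(k-2)$, and adding edges between $L$ and $H$ does not change $\psi$. This proves one direction.

Conversely, let $\psi(G)=2(k-2)$. Then $h\ge2$, and~\eqref{eq:chain} gives $b(V)=2(k-3)$. By Lemma~\ref{lem:positive}, there are exactly two initial indices. Put $P=P_{h-1}$, $Q=Q_{h-1}$, and $R=V\setminus(P\cup Q)$. We claim the following for $t\in[h]$.
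\begin{enumerate}
\item[(i)] If $x_t\in P$, then $A_t\subseteq P$ and $Q\subseteq B_t$.
\item[(ii)] If $x_t\in Q$, then $A_t\subseteq Q$ and $P\subseteq B_t$.
\item[(iii)] If $x_t\in R$, then $A_t\subseteq R$.
\end{enumerate}
Statement (i) follows from Lemma~\ref{lem:close}(c), since $x_h\in Q\cap B_t$. Statement (ii) holds for $t=h$ by the choice of $(A_h,B_h)$. For $t<h$ it follows from the same lemma, since $x_{h-1}\in P\cap B_t$.

For (iii), note that $x_t\notin B_i$ for some $i<h$ with $A_i\subseteq P$ and $Q\subseteq B_i$. Then $t<i$. The cluster before $i$ that contains $x_t$ is not contained in $P$, so it is disjoint from $P$. By Lemma~\ref{lem:cluster} it lies in $S_i$, so it is also disjoint from $Q$. As it contains $A_t$, we obtain (iii).

By (i)--(iii), the first high vertex in each of $P$, $Q$, and $R$ has an initial index. Both $P$ and $Q$ contain high vertices, so $R$ contains none. Let $x_j$ and $x_{j'}$ be the first high vertices in $P$ and $Q$, and choose $w\in A_j-x_j$ and $w'\in A_{j'}-x_{j'}$. By (i) and (ii), we have $H-x_j\subseteq B_j$ and $H-x_{j'}\subseteq B_{j'}$. Thus the low vertices $w$ and $w'$ have at least $k-1$ low neighbors each. They account for all of $b(V)$, so every other low vertex has at least $k-2\ge2$ high neighbors.

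Let $i<h$. By (i), (ii), and the construction of the clusters, either $P_i\subseteq P$ and $Q_i\supseteq Q$, or $P_i\subseteq Q$ and $Q_i\supseteq P$. Since $P_i$ contains $A_j$ or $A_{j'}$, the cut $(P_i,Q_i)$ separates $w$ from $w'$. The union $\Theta$ of $k$ independent $w$-$w'$ paths therefore contains all elements of all these cuts.

An edge $x_ix_t$ with $i<t$ is an element of $(P_i,Q_i)$. If a low vertex $v$ has neighbors $x_i$ and $x_t$ with $i<t$, then $v$ or one of its edges is an element of $(P_i,Q_i)$. So $\Theta$ contains all edges within $H$ and all low vertices. It follows that $\psi(G)-\psi(\Theta)$ is twice the total number of high vertices and edges within $L$ that are missing from $\Theta$. As this difference is zero, nothing is missing.
\end{proof}

\section{Constructing extremal graphs}\label{sec:construction}

Theorem~\ref{thm:equality} suggests the following construction. Let $h\ge1$. Take a path $x_0x_1\dots x_{h+1}$ and $k-1$ further $x_0$-$x_{h+1}$ paths, called \emph{strands}, such that all $k$ paths are independent. For each inner vertex $v$ of a strand, choose a set $I(v)\subseteq[h]$ of size $k-2$, and join $v$ to all $x_i$ with $i\in I(v)$. A strand \emph{misses} $i$ if none of its sets contains $i$. We require three conditions.
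\begin{enumerate}
\item[(S1)] If $v$ precedes $v'$ on a strand, then $\max I(v)\le\min I(v')$.
\item[(S2)] Every $i\in[h]$ lies in $I(v)$ for at least $k-1$ vertices $v$.
\item[(S3)] Every $i\in[h]$ is missed by at most one strand, and no strand misses $1$.
\end{enumerate}

\begin{lemma}\label{lem:strands}
Under these conditions, the resulting graph $G$ is uniformly $k$-connected, and its high vertices are exactly $x_1,\dots,x_h$.
\end{lemma}
\begin{proof}
By (S2), the vertices $x_1,\dots,x_h$ have degree at least $k+1$. All other vertices have degree $k$.

To see that $G$ is $k$-connected, let $T\subseteq V$ with $|T|\le k-1$, and put $X=\{x_0,\dots,x_{h+1}\}$. A component of $G-T$ that avoids $X$ would be a subpath of the interior of a strand. It would have two neighbors along the strand and at least $k-2$ among $x_1,\dots,x_h$, all lying in $T$. This is impossible, so it suffices to show that $X\setminus T$ lies in one component.

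Put $c=|T\cap X|$. At least $c$ strands are \emph{intact}, meaning that they have no inner vertex in $T$. The case $c=0$ is clear. If $c=1$, then the path on $X$ and an intact strand form a cycle with only one vertex in $T$. For $c\ge2$ we use (S3), by which every vertex of $X$ has neighbors in the interiors of all but at most one of the strands. If $c\ge3$, any two vertices of $X\setminus T$ are thus connected through a common intact strand. If $c=2$, every vertex of $X\setminus T$ is adjacent to the interior of an intact strand. Moreover, one of $x_0,x_1,x_{h+1}$ lies outside $T$ and connects all these interiors. So $G$ is $k$-connected.

For $1\le i<h$, define
\begin{align*}
A_i&=\{x_0,\dots,x_i\}\cup\{v:\max I(v)\le i\},\\
B_i&=\{x_{i+1},\dots,x_{h+1}\}\cup\{v:\min I(v)>i\}.
\end{align*}
By (S1), each strand contains exactly one element of $(A_i,B_i)$. The only other element is the edge $x_ix_{i+1}$. So these cuts are tight, and Theorem~\ref{thm:order} applies.
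\end{proof}

\begin{theorem}\label{thm:tight}
Let $k\ge3$. Suppose that $n\ge2k^2-7k+8$, or that $n=q(2k-3)+2$ for an integer $q\ge1$. Then the minimum of $\nu(G)$ over all uniformly $k$-connected graphs $G$ on $n$ vertices equals
\[
\left\lceil\frac{(k-1)n+2(k-2)}{2k-3}\right\rceil.
\]
\end{theorem}
\begin{proof}
Put $d=k-2$ and $h=\lfloor d(n-2)/(2d+1)\rfloor$, so that the claimed value is $n-h$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:strands}, it suffices to find $d+1$ strands that satisfy (S1)--(S3) and have $\ell=n-2-h$ inner vertices in total.

If $n=q(2d+1)+2$, then $h=qd$ and $\ell=q(d+1)$. In this case, let the sets on each strand be the $q$ consecutive intervals of length $d$ that partition $[h]$.

Now let $n\ge2k^2-7k+8=d(2d+1)+2$. Then $h\ge d^2$, so we can write $h=qd+r$ with $q\ge d$ and $0\le r<d$. By the choice of $h$, we have $d\ell=(d+1)h+\delta$ for some $\delta$ with $0\le\delta\le2d$. The integer $a=\ell-(d+1)q$ therefore satisfies
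\[
da=(d+1)r+\delta<d(d+2).
\]
Hence $0\le a\le d+1$, and $a\ge r+1$ if $r>0$. We use $a$ \emph{long} strands with $q+1$ inner vertices each and $d+1-a$ \emph{short} strands with $q$ inner vertices each. Together they have $\ell$ inner vertices.

Number the long strands by $s=1,\dots,a$. Put $\sigma=s$ if $s\le r$, and $\sigma=1$ otherwise. The sets on long strand $s$ are intervals $I_1,\dots,I_{q+1}$ of length $d$, starting with $I_1=[d]$, where
\[
\min I_{t+1}=\begin{cases}\max I_t&\text{if }\sigma\le t<\sigma+d-r,\\ \max I_t+1&\text{otherwise.}\end{cases}
\]
As $\sigma+d-r-1\le d\le q$, the first case occurs exactly $d-r$ times. So the last interval ends at $(q+1)d-(d-r)=h$, and the strand misses no index. For $1\le s\le r$ and $0\le u<d-r$, the index
\[
g(s,u)=(s+u)d-u
\]
lies in two sets of long strand $s$, namely $I_{s+u}$ and $I_{s+u+1}$. These indices are pairwise distinct, because $g(s,u)$ determines $u$ modulo $d$ and then $s$. They are all larger than $1$, because $r\ge1$ forces $d\ge2$.

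Number the short strands by $u=0,\dots,d-a$. If $r>0$, then $u<d-r$ for each of them. For short strand $u$, delete the $r$ indices $g(1,u),\dots,g(r,u)$ from $[h]$, and split the remaining $qd$ indices, in their natural order, into $q$ sets of size $d$.

Conditions (S1) and (S3) hold by construction. An index that is missed by a short strand occurs twice on a long strand, which gives (S2).
\end{proof}

For $n=q(2k-3)+2$, these graphs attain both bounds of Theorem~\ref{thm:main} without rounding. For $q=1$, the graph is the join of a path on $k$ vertices with $k-1$ independent vertices. When $k=4$, this is the example that Göring, Hofmann, and Streicher~\cite{GHS} use to show that uniform connectivity does not imply uniform edge-connectivity.

\section{Conclusions and related problems}

For every $k\ge3$, we determined the least number of vertices of minimum degree in a uniformly $k$-connected graph of order $n\ge2k^2-7k+8$. The lower bound holds for all $n$, but some restriction is needed for it to be attained. For $k\ge4$ and $n=k+1$, the rounded bound is at most $k$, whereas the only graph in question is $K_{k+1}$. Apart from the orders $n=q(2k-3)+2$, we have not determined the exact minimum below our threshold.

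Theorem~\ref{thm:order} characterizes uniform $k$-connectivity by $h-1$ tight cuts, but it does not generate the class by local operations. The problem of finding such a construction for general $k$, raised in~\cite{GHS}, is not settled here. Lemma~\ref{lem:cluster} limits how these cuts can cross, and it may be a useful starting point.

\end{document}
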